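\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Shock profiles of arbitrary amplitude]{Non-linear stability and optimal decay for hyperbolic-hyperbolic shock profiles of arbitrary amplitude}
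\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Lax shock profiles of dissipative hyperbolic-hyperbolic systems, Sroczinski and Zumbrun derived nonlinear stability from an Evans function condition when the amplitude is small and $d\ge2$. We treat arbitrary amplitudes and all dimensions $d\ge1$. If the second-order part has constant multiplicities and the Evans condition holds, their stability estimate is valid if and only if every ray trapped in the profile is damped. An explicit example shows that the Evans condition alone is not enough. We also separate out the motion of the front and show that the remainder decays at the optimal rate $t^{-d/4}$. No assumption is made on the glancing set or on the multiplicities of the first-order part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study planar shock waves of systems
\begin{equation}\label{eq}
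\sum_{\alpha=0}^d\p_\alpha f^\alpha(u)=\sum_{\alpha,\beta=0}^d\p_\alpha\big(B^{\alpha\beta}(u)\p_\beta u\big),\qquad (u,u_t)|_{t=0}=(\phi_0,\phi_1),
\end{equation}
in which both the first-order and the second-order operator are hyperbolic. Here $u(t,x,y)\in\R^n$, $x\in\R$, $y\in\R^{d-1}$, $\p_0=\p_t$ and $\p_1=\p_x$. Such equations serve as causal models of viscous relativistic fluids \cite{FT,BDN}. Their constant states are stable under the dissipativity conditions of \cite{FS,S}.

Let $\bar u(x)$ be a standing Lax shock profile with endstates $u_\pm$, and set
\[
E_0=\|\phi_0-\bar u\|_{H^{s+1}\cap W^{1,1}}+\|\phi_1\|_{H^s\cap L^1}.
\]
Sroczinski and Zumbrun \cite[Theorem 5.1]{SZ} proved that an Evans function condition implies, for small $E_0$,
\begin{equation}\label{old}
\|(u-\bar u,u_t)(t)\|_{H^{s+1}\times H^s}\le CE_0(1+t)^{-\frac{d-1}4},
\end{equation}
together with corresponding $L^p$ bounds. They assume that $d\ge2$, that the amplitude is small, and that the endstates satisfy three structural conditions. These are constant multiplicity of the first-order part (S2), a condition on the glancing set (S5), and a symmetry condition (S6). Without (S5) and (S6) they lose a factor $t^{1/4}$ and need $d\ge3$. Among the problems they leave open are large amplitudes, the case $d=1$, and the separation of the front from the rest of the solution.

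\subsection{Main results}
Assume the Evans condition and stability of the endstates, but none of (S2), (S5), (S6). Suppose that one of the following holds:
\begin{itemize}
\item the amplitude is small; or
\item the amplitude is arbitrary, the second-order part has constant multiplicities (condition (C)), and every stationary or periodic ray is damped (condition (R)).
\end{itemize}
Then in every dimension $d\ge1$ there is a front $\psi(t,y)$ such that $v=u(t,x+\psi,y)-\bar u(x)$ satisfies, for $2\le p\le\infty$,
\begin{equation}\label{new}
\begin{gathered}
\|v(t)\|_{H^{s+1}}\le CE_0(1+t)^{-\frac d4},\qquad \|v(t)\|_{L^p}\le CE_0(1+t)^{-\frac d2(1-\frac1p)},\\
\|\psi(t)\|_{L^p}\le CE_0(1+t)^{-\frac{d-1}2(1-\frac1p)}.
\end{gathered}
\end{equation}
This is Theorem \ref{main}. It contains \eqref{old}. Condition (R) is vacuous for $d=1$ and for profiles that trap no rays.

We then show that this result is sharp in three respects.
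\begin{itemize}
\item Given (C) and the Evans condition, (R) is \emph{necessary} for \eqref{old}. It is also equivalent to uniform high-frequency resolvent bounds, and to the nonlinear damping estimate (Theorem \ref{equiv}).
\item The theorem of \cite{SZ} becomes \emph{false} if the amplitude restriction is simply deleted. Theorem \ref{counter} gives a profile that meets all its other hypotheses and has exponentially growing perturbations.
\item The rate $t^{-d/4}$ for $v$ is always optimal. The $L^2$ rate for $\psi$, and with it \eqref{old}, cannot be improved in general (Proposition \ref{opt}).
\end{itemize}

\subsection{Discussion and open problems}
Faster decay after removal of the front is known for scalar equations \cite{HoZ,KwZ}. For systems, the rate of a $d$-dimensional heat kernel was conjectured in \cite{N}; see also \cite[Section 1.2]{SZ}. For this class of perturbations, our results confirm that rate for $v$ and show that it can fail for $u-\bar u$. In a different direction, Huang and Xu \cite{HX} recently proved $t^{-1/4}$ decay for weak Navier--Stokes--Fourier shocks in $\R^3$ without any spectral assumption, by energy methods adapted to that system.

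\subsubsection{Method of proof and relations to previous work}
The overall scheme of linear bounds, nonlinear damping and iteration is that of \cite{Z07,MaZ,SZ}. Two of its parts are done differently.

At low frequencies, the analyses \cite{GMWZ,Z07,N,SZ} bound the resolvent pointwise in the time frequency $\tau$. Such bounds are singular at glancing points, which is why (S5) appears. We estimate only \emph{averages in $\tau$} over dyadic intervals. These are controlled by an energy identity for the endstates and do not see glancing. This step is inspired by the proofs of semigroup estimates for hyperbolic boundary problems by Rauch \cite{Ra} and M\'etivier \cite{M17}. We also use the conjugation lemma of \cite{MZ}, a version of the degenerate boundary estimate of \cite{GMWZ}, and the Kreiss--Kreiss treatment of conservative sources \cite{KK}.

At high frequencies, we build a symmetrizer by integrating the energy along rays. It is carried over to the nonlinear problem by paradifferential calculus, as in \cite{S,SZ}. That decay is governed jointly by the spectrum and by a cocycle over the ray flow is well known for damped waves \cite{Le,Kl}. So is the fact that the spectrum alone can be misleading \cite{Re,Le}. For first-order relaxation shocks of large amplitude, damping estimates are known in one dimension \cite{MaZ,Z24,Ba}. In several dimensions, Zumbrun \cite{Z24} obtained them in a generic case with single Airy-type turning points. The construction given here needs no assumption on turning points.

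\subsubsection{Future directions}
We do not treat large amplitudes when (C) fails. The Evans condition remains a hypothesis. We verify it for the examples of Appendix \ref{app:ex}, but we do not check it, or (C) and (R), for the relativistic models. It also remains open whether the front decays faster for more strongly localized data.

\subsection{Plan of the paper}
Section \ref{s2} lists the assumptions. Section \ref{s3} deduces linear decay from resolvent estimates, which are proved in Section \ref{s4}. Section \ref{s5} contains the nonlinear theorem and its converses. Appendix \ref{app:op} states the operator calculus we use, and Appendix \ref{app:ex} analyses the examples.

\section{Setting}\label{s2}

\subsection{Notation}
Repeated Greek indices are summed from $0$ to $d$. We write $\p_\parallel=(\p_t,\nabla_y)$, and $\xi=(\xi_1,\eta)$ for the variable dual to $(x,y)$. Further, $\la x\ra=(1+|x|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$, $\|\cdot\|_k$ is the $H^k$ norm, $\|\cdot\|=\|\cdot\|_0$, and $\Rep M=(M+M^*)/2$. We put
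\[
s_0=[d/2]+1,\qquad X_q=L^1(\R^{d-1}_y;L^q(\R_x)).
\]
For $d=1$ the variables $y,\eta$ are absent, and norms in $y$ are absolute values. Positive constants $c,C,\theta$ may change from line to line.

\subsection{Assumptions on the equations}
The coefficients of \eqref{eq} are smooth on a connected open neighbourhood $\mathcal U$ of the closure of $\bar u(\R)$. Set $A^\alpha=Df^\alpha$, $\mA=-B^{00}$, and
\[
A(\xi)=\sum_{j\ge1}A^j\xi_j,\qquad B(\xi)=\sum_{j,k\ge1}B^{jk}\xi_j\xi_k,\qquad C(\xi)=\sum_{j\ge1}(B^{0j}+B^{j0})\xi_j .
\]
The linearization at a constant state has the symbol
\[
P(\lambda,\xi)=\lambda^2\mA+\lambda(A^0-iC(\xi))+iA(\xi)+B(\xi).
\]
Its behaviour for large $\xi$ is described by
\begin{equation}\label{BB}
\mB=\begin{pmatrix}0&|\xi|\\-|\xi|^{-1}\mA^{-1}B(\xi)&i\mA^{-1}C(\xi)\end{pmatrix},\qquad
\mB_0=\begin{pmatrix}0&0\\-i|\xi|^{-1}\mA^{-1}A(\xi)&-\mA^{-1}A^0\end{pmatrix},
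\end{equation}
and for small $\xi$ by
\[
M_1=(A^0)^{-1}A(\xi),\qquad M_2=(A^0)^{-1}\big(\mA M_1^2+C(\xi)M_1-B(\xi)\big).
\]
\begin{itemize}
\item[(H)] On $\mathcal U$, $\mA$ is invertible, and there is a smooth Hermitian $\Sigma(u,\xi)>0$, homogeneous of degree $0$ in $\xi\ne0$, with $\Rep(\Sigma\mB)=0$.
\end{itemize}
Under (H), problem \eqref{eq} is locally well posed for $(u-\bar u,u_t)\in H^{s+1}\times H^s$, $s>d/2+1$. The solution continues as long as this norm stays small; see \cite[Chapter 5]{T} and \cite[Proposition 2.1]{SZ}.

A constant state is called \emph{stable} if the following hold there.
\begin{itemize}
\item[(D0)] The eigenvalues of $\mA^{-1}A^0$ have positive real parts.
\item[(D1)] There is a smooth Hermitian $S(\xi)>0$, homogeneous of degree $0$, such that $SM_1$ is Hermitian and $\Rep\la SM_2e,e\ra<0$ for all eigenvectors $e$ of $M_1$.
\item[(D2)] For some $\Sigma$ as in (H), $\Rep\la\Sigma\mB_0e,e\ra<0$ for all eigenvectors $e$ of $\mB$.
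\item[(D3)] $\det P(\lambda,\xi)\ne0$ for $\Rep\lambda\ge0$, $\xi\in\R^d\setminus\{0\}$.
\end{itemize}
Conditions (D1)--(D3) are those of \cite{FS,SZ}, in the sign conventions of \eqref{eq}. Condition (D0) follows from the assumption made there that $\mA$ and $A^0$ are symmetric positive definite. The next lemma is the usual compensator construction \cite{SK,FS}.

\begin{lemma}\label{comp}
At a stable state the following hold.

(i) For small $(\lambda,\xi)$ we have $P=N(\lambda,\xi)(\lambda-M(\xi))$, with $N,M$ analytic, $N$ invertible and $M(0)=0$. For small $\xi\ne0$ there is a Hermitian $\mS(\xi)\ge c$ with $|\p^\kappa\mS|\le C_\kappa|\xi|^{-|\kappa|}$ and $-C|\xi|^2\le\Rep(\mS M)\le-c|\xi|^2$.

(ii) There is a smooth Hermitian $\Sigma_1(\xi)$, homogeneous of degree $-1$, with $\Rep(\Sigma\mB_0+\Sigma_1\mB)\le-c$.
\end{lemma}

\begin{proof}
The implicit function theorem solves $\mA M^2+(A^0-iC)M+iA+B=0$, with $M=-iM_1+M_2+O(|\xi|^3)$. Take $N=\mA(\lambda+M)+A^0-iC$.

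Fix a unit vector $\xi$ and a basis in which $S=I$ and $M_1=\operatorname{diag}(z_j)$. For Hermitian $S_1$, the entries of $2\Rep(-iS_1M_1)$ are $i(z_j-z_k)(S_1)_{jk}$. So $S_1$ can be chosen to cancel all entries of $\Rep M_2$ that link different eigenvalues. By (D1), $\Rep(SM_2-iS_1M_1)$ is then negative definite. This inequality is open in $\xi$ and convex in $S_1$, so a partition of unity gives a smooth $S_1$ on the sphere. Put $\mS=S+|\xi|S_1(\xi/|\xi|)$. Part (ii) follows in the same way from (D2).
\end{proof}

\subsection{Assumptions on the profile}
The profile is a nonconstant solution of $B^{11}(\bar u)\bar u'=f^1(\bar u)-f^1(u_-)$ with limits $u_\pm$ at $\pm\infty$. We keep the labels of \cite{SZ}.
\begin{itemize}
\item[(S1)] The matrices $(A^0_\pm)^{-1}A^1_\pm$ are invertible. If $i_+$ is the number of negative eigenvalues at $u_+$ and $i_-$ the number of positive ones at $u_-$, then $i_++i_-=n+1$.
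\item[(S3)] $\det B^{11}\ne0$ on $\mathcal U$.
\item[(S4)] The states $u_\pm$ are stable.
\end{itemize}
By (S1) and (D3), $(B^{11}_\pm)^{-1}A^1_\pm$ has no imaginary eigenvalue. Hence $\bar u$ converges exponentially, with all its derivatives.

The linearization of \eqref{eq} about $\bar u$ is
\[
\mP w=\p_\alpha(\mF^\alpha w),\qquad \mF^\alpha w=\bar A^\alpha w-\bar B^{\alpha\beta}\p_\beta w,
\]
where $\bar B^{\alpha\beta}=B^{\alpha\beta}(\bar u)$ and $\bar A^\alpha w=A^\alpha(\bar u)w-(DB^{\alpha1}(\bar u)w)\bar u'$. In the unknown $V=(\Lambda w,w_t)$, the equation $\mP w=0$ reads $V_t=LV$. The symbol of $L$ is $\mB(\bar u(x),\xi)+\mB_0(x,\xi)+O(|\xi|^{-1})$. Here $\mB_0(x,\xi)$ is given by \eqref{BB} with each $A^\beta$ replaced by $\bar A^\beta-(\bar B^{1\beta})'$.

We shall assume either (A), or both (C) and (R), as follows.
\begin{itemize}
\item[(A)] $\sup|\bar u-u_-|\le\delta_1$. The number $\delta_1>0$ is fixed in Proposition \ref{symm}, and depends on $s$ and on the system near $u_-$.
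\item[(C)] The eigenvalues $-ih_j(u,\xi)$ of $\mB$ have locally constant multiplicities for $u\in\mathcal U$, $\xi\ne0$.
\end{itemize}
Under (C), the real functions $h_j$ and the eigenprojections $\pi_j$ are smooth. Evaluate them at $u=\bar u(x)$ and drop the index. A \emph{ray} is a solution of
\[
\dot x=h_{\xi_1},\qquad \dot\xi_1=-h_x,\qquad\dot\eta=0,
\]
and its \emph{amplitudes} are the solutions of
\begin{equation}\label{transport}
\dot a=\big(\nu+\tfrac12h_{x\xi_1}\big)a,\quad a(0)\in\operatorname{ran}\pi,\qquad
\nu=\big(\pi\mB_0-i\pi_{\xi_1}\mB_x+h_{\xi_1}\pi_x\big)\pi .
\end{equation}
Differentiating $(\mB+ih)\pi=0$ in $x$ gives $\nu=\dot\pi\pi+\pi\big(\mB_0+i\pi_{\xi_1}(\mB+ih)\pi_x\big)\pi$. Thus $a(t)$ stays in $\operatorname{ran}\pi$.
\begin{itemize}
\item[(R)] On every stationary or periodic ray, all amplitudes tend to $0$ as $t\to+\infty$.
\end{itemize}
By (S3), $h\ne0$ when $\eta=0$, and then $\dot x=h/\xi_1\ne0$. So (R) is vacuous if $d=1$. It is also vacuous if there is no stationary ray, because a closed orbit in the plane encloses an equilibrium.

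\subsection{Consistent splitting and Evans function}
Let $\zeta=(\lambda,\eta)$, $\lambda=\gamma+i\tau$. Replacing $\p_t,\nabla_y$ by $\lambda,i\eta$ turns $\mP$ into an ordinary differential operator $\mP(\zeta)$, with limits $\mP_\pm(\zeta)$ at $\pm\infty$. Similarly $L$ becomes $L_\eta$. For $W=(w,\mF^1w)$, the equation $\mP(\zeta)w=f$ is equivalent to
\begin{equation}\label{ode}
W'=G(x,\zeta)W+\begin{pmatrix}0\\f\end{pmatrix},\qquad
G(x,0)=\begin{pmatrix}(\bar B^{11})^{-1}\bar A^1&-(\bar B^{11})^{-1}\\0&0\end{pmatrix},
\end{equation}
where $G$ is polynomial in $\zeta$. For $\zeta=0$ and $f=0$, one solution is $\bar W=(\bar u',0)$. Put
\[
M_c=\Big\{\zeta\ne0:\ \gamma\ge-c\,\frac{\tau^2+|\eta|^2}{1+\tau^2+|\eta|^2}\Big\}.
\]
The limit $G_\pm(\zeta)$ has the eigenvalue $i\xi_1$ exactly when $\det P_\pm(\lambda,\xi)=0$. By (D0), (D3) and Lemma \ref{comp}, this does not happen for real $\xi_1$ if $\gamma\ge0$ and $\zeta\ne0$. Nor does it happen for small $\zeta\in M_c$ when $c$ is small.

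For such $\zeta$, let $\E_\pm(\zeta)$ be the space of values $W(0)$ of homogeneous solutions that decay at $\pm\infty$. Let $D(\zeta)$ be the modulus of the determinant formed from orthonormal bases of $\E_-$ and $\E_+$.
\begin{itemize}
\item[(S7)] $\E_-\oplus\E_+=\C^{2n}$ for $\gamma\ge0$, $\zeta\ne0$. For some $c>0$ the same holds for all small $\zeta\in M_c$, and there $D(\zeta)\ge c|\zeta|$.
\end{itemize}
This follows from condition (S7) of \cite{SZ}, which asks that the Evans function have no zero in all of $M_c$ and vanish to exactly first order at $\zeta=0$ in every direction.

\section{Linearized stability}\label{s3}

In Sections \ref{s3} and \ref{s4} we assume (H), (S1), (S3), (S4), (S7), and either (A) or (C) and (R).

Fix $\ell\in C_c^\infty(\R;\R^n)$ with $\la\ell,\bar u'\ra=1$, where $\la\ell,w\ra=\int\ell\cdot w\,dx$. Define
\[
\Pi w=w-\la\ell,w\ra\bar u',\qquad w^\sharp=(\Pi w,\p_\parallel w).
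\]
For $r>0$ let $\Omega_r=\{\zeta: r/4\le|\zeta|\le4r,\ \gamma\ge-c_1r^2\}$. For fixed $(\gamma,\eta)$ let $I=\{\tau:\zeta\in\Omega_r\}$. A function $\chi(\tau)$ is \emph{admissible} if it is supported in $I$ and $|\chi^{(j)}|\le Cr^{-j}$ for $j\le2$. Finally, fix a smooth $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The following estimates are proved in Section \ref{s4}.

\begin{prop}\label{res}
There are $r_0,c_1,\eps_0>0$ with the following properties.

(i) Let $r\le r_0$, let $\chi$ be admissible, and let $q\in\{1,2\}$, $p\in\{2,\infty\}$. Uniformly in $\gamma,\eta$ and $t\in\R$, the function $\check w=\int e^{i\tau t}\chi(\tau)\mP(\zeta)^{-1}f\,d\tau$ satisfies
\[
\|\Pi\check w\|_{L^p(\R)}\le Cr^{\frac1q-\frac1p}\|f\|_{L^q(\R)},\qquad|\la\ell,\check w\ra|\le Cr^{\frac1q-1}\|f\|_{L^q(\R)}.
\]

(ii) The operator $\bar B^{11}\p_x-\bar A^1:H^1(\R)\to L^2(\R)$ has a bounded right inverse $\mathcal R$.

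(iii) If $d=1$, $t$ is large, $\gamma=1/t$ and $\eps_0/2\le r\sqrt t\le\eps_0$, then
\[
\Big|\int e^{\lambda t}\chi_0(|\lambda|/r)\la\ell,\mP(\lambda)^{-1}f\ra\,d\tau\Big|\le C\|f\|_{L^1}.
\]

(iv) For each $\rho>0$, the resolvent $(\lambda-L_\eta)^{-1}$ is uniformly bounded on $L^2(\R)$ for $\gamma\ge0$, $|\zeta|\ge\rho$.
\end{prop}

Let $\mG(t)f$ be the solution of $\mP w=0$ with $w(0)=0$ and $\mA(\bar u)w_t(0)=f$. Put $\mG^0=\p_t\mG$ and $\mG^j=\mG\p_j$ for $j\ge1$. Extended by zero to $t<0$, the functions $\mG f$ and $\mG^\alpha f$ solve $\mP w=\delta(t)f$ and $\mP w=\p_\alpha(\delta(t)f)$. Write
\[
a_p=\tfrac d2\big(1-\tfrac1p\big),\qquad b_p=\tfrac{d-1}2\big(1-\tfrac1p\big).
\]

\begin{prop}\label{lin}
For $p\in\{2,\infty\}$, $t\ge0$ and every $K$,
\begin{align*}
\|(\mG(t)f)^\sharp\|_{L^p}&\le C(1+t)^{-a_p}\|f\|_{L^1\cap H^{s_0}},\\
\|(\mG^\alpha(t)f)^\sharp\|_{L^p}&\le C(1+t)^{-a_p-\frac14}\|f\|_{X_2}+C_K(1+t)^{-K}\|f\|_{s_0+1}.
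\end{align*}
The same bounds hold without $\sharp$ if $a_p$ is replaced by $b_p$.
\end{prop}

\begin{proof}
By (H), $e^{tL}$ grows at most exponentially on each $H^k$. This settles bounded $t$. For large $t$, invert the Laplace transform on the line $\gamma=1/t$. With $R=(\lambda-L_\eta)^{-1}$, write $e^{tL_\eta}=S_1(t)+S_2(t)$, where
\[
S_1(t)=\frac1{2\pi}\int e^{\lambda t}\chi_0(|\zeta|/r_0)R\,d\tau .
\]

\emph{High frequencies.} We claim that
\begin{equation}\label{S2}
\|S_2(t)V\|_k\le C_{k,K}\,t^{-K}\|V\|_k .
\end{equation}
For $k=0$ we use the Gearhart--Pr\"uss argument \cite{Pr}. Integrate by parts $K$ times in $\tau$. By Proposition \ref{res}(iv), the terms in which $\chi_0$ is differentiated are bounded, and
\[
t^K|\la S_2V,V'\ra|\le C\|V\|\|V'\|+C\int_{|\zeta|\ge r_0}\|RV\|\,\|R^*V'\|\,d\tau .
\]
Let $\omega$ exceed the growth bound of $e^{tL}$. By the resolvent identity and (iv), we may replace $R$ in the last integral by $(\omega+i\tau-L_\eta)^{-1}$. Plancherel's theorem then bounds it by $C\|V\|\|V'\|$. For $k\ge1$, note that $S_2$ commutes with $L_\eta$. By (S3), the norm $\|\Lambda^kV\|$ is equivalent to $\sum_{j\le k}\la\eta\ra^{k-j}\|L_\eta^jV\|$, uniformly in $\eta$. This proves \eqref{S2}.

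The data $V$ that correspond to $\mG f$ and $\mG^\alpha f$ are bounded in $H^{s_0}$ by $\|f\|_{s_0}$ and $\|f\|_{s_0+1}$ respectively. So the contribution of $S_2$ obeys the stated bounds.

\emph{Low frequencies.} Decompose $\chi_0(|\zeta|/r_0)$ into pieces supported in $r/2\le|\zeta|\le2r$, with $r=2^{-j}r_0$. Let $w_r$ be the corresponding piece of $\mG(t)f$. For each $\eta$, it satisfies the bounds of Proposition \ref{res}(i) with an extra factor $(1+r^2t)^{-K}$. Indeed, if $r^2t\ge1$, integrate by parts $K$ times in $\tau$. Express the derivatives of $\mP(\zeta)^{-1}$ by Cauchy's formula on circles of radius $c_1r^2$. Each point of such a circle contributes an integral of the type in (i), on a shifted line, and each derivative costs at most $Cr^{-2}$.

A factor $\lambda$ or $\eta$ turns an admissible function into $r$ times an admissible function. Integrating over $|\eta|\le2r$, in $L^2$ if $p=2$ and in $L^1$ if $p=\infty$, we obtain
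\begin{equation}\label{dyadic}
\|w_r^\sharp\|_{L^p}\le C\frac{r^{2a_p+\frac1q-1}}{(1+r^2t)^K}\|f\|_{X_q},\qquad
\|w_r\|_{L^p}\le C\frac{r^{2b_p+\frac1q-1}}{(1+r^2t)^K}\|f\|_{X_q}.
\end{equation}
For $\sigma>0$ and $K$ large, $\sum_rr^{2\sigma}(1+r^2t)^{-K}\le Ct^{-\sigma}$. Taking $q=1$ gives the bounds for $\mG$, except for the unsharped bound when $d=1$, where $b_p=0$. In that case the terms with $r\ge\eps_0t^{-1/2}$ still sum to $O(1)$, and Proposition \ref{res}(iii) handles the rest.

For $\mG^\alpha$ take $q=2$. We claim that \eqref{dyadic} improves by a factor $r$, which gives the result. For $\alpha\ne1$ this factor comes from $\lambda$ or $\eta$. For $\alpha=1$, part (ii) gives $\mP(0)\mathcal Rf=-\p_xf$, and hence
\[
\mP(\zeta)^{-1}\p_xf=-\mathcal Rf+\mP(\zeta)^{-1}\big(\mP(\zeta)-\mP(0)\big)\mathcal Rf .
\]
Here $(\mP(\zeta)-\mP(0))\mathcal Rf$ is a polynomial in $\zeta$ without constant term, whose coefficients are bounded in $L^2(\R)$ by $C\|f\|_{L^2(\R)}$. Terms that are polynomial in $\lambda$ contribute only $O(t^{-K})\|f\|_{s_0}$, because $\chi_0$ is smooth. These are $\mathcal Rf$, $\lambda\mathcal Rf$, and the term $\mA^{-1}f$ in the transform of $\p_t\mG^0f$.
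\end{proof}

\section{Resolvent estimates}\label{s4}

\subsection{Small frequencies}
Fix $r$, $\gamma$ and $\eta$. For functions of $(\tau,x)\in I\times\R$, define
\[
[V]=\sup_x\la rx\ra^{-n-1}\|V(\cdot,x)\|_{L^2(I)},\qquad
[g]_*=\int\la rx\ra^{n+1}\|g(\cdot,x)\|_{L^2(I)}\,dx,
\]
and write $\check V(t)=\int_Ie^{i\tau t}V\,d\tau$. For $f=f(x)$ put $m=r^{1/q-1/2}\|f\|_{L^q}$. Note that $|I|\le8r$.

The first lemma says that a solution of the constant-coefficient problem is controlled globally by its size near $x=0$.

\begin{lemma}\label{energy}
Let $V\in L^2(I;H^2(\R))$ solve $\mP_\pm(\zeta)V=\chi f+g$, with $\chi$ admissible. If $c_1$ and $r_0$ are small, then for $p\in\{2,\infty\}$
\[
\sup_t\|\check V(t)\|_{L^p}\le Cr^{\frac12-\frac1p}\big([V]+[g]_*+m\big).
\]
The same holds, with $m=0$, for the transposed equation $\mP_\pm(\zeta)^TV=g$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a smooth function of $|\xi|/r$, equal to $1$ for $\eps r\le|\xi|\le r/\eps$ and supported in $\eps r/2\le|\xi|\le2r/\eps$. We regard it as a Fourier multiplier in $x$. The small constant $\eps$ is chosen first, then $r_0$ and $c_1$.

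\emph{The part $(1-\Theta)V$.} For $|\xi|\le\eps r$ we have $|\lambda|\ge r/8$ and $P_\pm=\lambda A^0_\pm+O(\eps r+r^2)$. For $|\xi|\ge r/\eps$ we have
\[
P_\pm=i\xi_1A^1_\pm+\xi_1^2B^{11}_\pm+O(r\la\xi_1\ra),
\]
and the main term has an inverse of size $O(|\xi_1|^{-1}\la\xi_1\ra^{-1})$. Hence $|(1-\Theta)P_\pm^{-1}|\le C(r+|\xi_1|)^{-1}$, and for $|\xi|\ge r/\eps$
\[
P_\pm^{-1}=(i\xi_1A^1_\pm)^{-1}1_{|\xi_1|\le1}+O\big(r\xi_1^{-2}+\la\xi_1\ra^{-2}\big).
\]
The Dirichlet integrals $\int_{a\le|\xi_1|\le1}e^{ix\xi_1}d\xi_1/\xi_1$ are uniformly bounded. So the kernel of $(1-\Theta)P_\pm^{-1}$ is $O(1)$ in $L^\infty$ and $O(r^{-1/2})$ in $L^2$, while the multiplier is $O(r^{-1})$. This operator therefore maps $L^q$ to $L^p$ with norm at most $Cr^{1/q-1/p-1}$. Integrate over $I$ and use $\int_I\|g\|_{L^1}d\tau\le Cr^{1/2}[g]_*$. This gives the bound for $(1-\Theta)V$, in both cases of the lemma.

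\emph{The part $U=\Theta V$.} By Lemma \ref{comp},
\[
(\p_t+\gamma-M)\check U=\check F_1+\check F_2,\qquad F_1=\chi\Theta N^{-1}f,\quad F_2=\Theta N^{-1}g .
\]
On the support of $\Theta$ we have $\Rep\mS(M-\gamma)\le0$, if $c_1$ is small. Also $\check U\in H^1(\R_t;L^2)$, so $\check U$ vanishes at $t=-\infty$. The energy identity gives
\[
\sup_t\|\check U\|^2\le C\sup_t\|\check U\|\int\|\check F_1\|\,dt+C\int|\la\mS\check U,\check F_2\ra|\,dt .
\]
Since $\chi$ is admissible, $\|\check F_1(t)\|\le Cr\la rt\ra^{-2}\|\Theta f\|$. Moreover $\|\Theta f\|\le Cm$. So the first integral is at most $Cm$.

By Cauchy--Schwarz and Plancherel in $t$, for each fixed $x$, the second integral is at most $C[\mS\Theta V][F_2]_*$. The multipliers $\mS\Theta$ and $\Theta N^{-1}$ have kernels bounded by $Cr\la rx\ra^{-n-3}$, uniformly in $\tau$. So this product is at most $C[V][g]_*$. This proves the case $p=2$, and Bernstein's inequality gives $p=\infty$.

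In the transposed case the symbol is $(\lambda-M^T)N^T$, with $\xi_1$ reflected. Apply the same argument to $N^T\Theta V$, with the symmetrizer $(\mS^{-1})^T$. To recover $\Theta V$, multiply by $(N^T)^{-1}$, cut off smoothly to $|\tau|\le8r$. This acts as a convolution in $t$ whose kernel has $L^2$ operator norm $O(r\la rt\ra^{-2})$.
\end{proof}

We recall the conjugation lemma \cite{MZ,Z07}. For $\zeta$ near $0$ there are matrices $T_\pm(x,\zeta)=I+O(e^{-\theta|x|})$ on $\pm x\ge0$, analytic in $\zeta$ and with bounded inverses, such that $W=T_\pm Y$ turns \eqref{ode} into
\[
Y'=G_\pm(\zeta)Y+F,\qquad F=T_\pm^{-1}(0,f).
\]
The eigenvalue $0$ of $G_\pm(0)$ is semisimple of multiplicity $n$. So $G_\pm(\zeta)$ splits analytically into a \emph{slow} block of norm $O(|\zeta|)$ and a \emph{fast} block with spectrum away from the imaginary axis. For $\eta=0$, the slow block is similar to $-\lambda(A^1_\pm)^{-1}A^0_\pm+O(\lambda^2)$.

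At $\zeta=0$, the solution $\bar W$ is a fast decaying mode on both sides. It therefore continues to homogeneous solutions
\[
\bar W_\pm(x,\zeta)=\bar W(x)+O(|\zeta|e^{-\theta|x|}),\qquad\pm x\ge0 .
\]

\begin{lemma}\label{evans}
Let $\zeta\in M_c$ be small, and write $W_0\in\C^{2n}$ as $a\bar W(0)+W_1$ with $W_1\perp\bar W(0)$. Then
\[
|\zeta||a|+|W_1|\le C\big(\operatorname{dist}(W_0,\E_-)+\operatorname{dist}(W_0,\E_+)\big).
\]
\end{lemma}

\begin{proof}
Consider the map $J:\E_-\times\E_+\to\C^{2n}$, $J(e_-,e_+)=e_+-e_-$. Its singular values are at most $\sqrt2$, and their product is $D\ge c|\zeta|$. The vector $\bar e=(\bar W_-(0),\bar W_+(0))$ satisfies $|J\bar e|\le C|\zeta|$. So the least singular value is comparable to $|\zeta|$, and all the others are at least $c$.

It follows that every $e$ satisfies $|e|\le C|Je|/|\zeta|$, and lies within $C|Je|$ of the line spanned by the last singular vector. In particular $\bar e$ lies within $C|\zeta|$ of that line. Therefore $e=a'\bar e+O(|Je|)$ with $|\zeta||a'|\le C|Je|$. Apply this to the pair of orthogonal projections of $W_0$ onto $\E_-$ and $\E_+$.
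\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(i)]
Let $w=\mP(\zeta)^{-1}f$ for $\tau\in I$. We describe the half-line $x\ge0$. The other is symmetric, with stable and unstable exchanged.

Bring the slow block to triangular form by a unitary matrix, with the stable eigenvalues first. Together with the fast splitting, this gives coordinates $Y=(Y^s,Y^u)$, measurable in $\tau$ and uniformly equivalent to the original ones. In them,
\begin{equation}\label{tri}
G_+=\begin{pmatrix}G^s&O(r)\\0&G^u\end{pmatrix},\qquad|e^{xG^s}|+|e^{-xG^u}|\le C\la rx\ra^n\quad(x\ge0),
\end{equation}
where $G^s$ and $-G^u$ have spectrum in the open left half-plane. The bound holds because the slow parts are triangular with entries $O(r)$. No separation between the spectra of $G^s$ and $G^u$ is needed.

\emph{Step 1: the unstable part.} We have $Y^u(x)=-\int_0^\infty e^{-x'G^u}F^u(x+x')\,dx'$, and we claim that
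\begin{equation}\label{Yu}
\sup_{x\ge0}\|Y^u(\cdot,x)\|_{L^2(I)}\le Cm .
\end{equation}
The difference $F-(0,f)$ is $O(e^{-\theta x}|f|)$. By \eqref{tri} it contributes $O(\|f\|_{L^q})$ for each $\tau$, hence $O(r^{1/2}\|f\|_{L^q})=O(m)$ in $L^2(I)$.

For the part $(0,f)$ we argue by duality. Let $k\in L^2(I)$ be a row vector of norm one, and define $V$ by
\[
k(\tau)e^{-x'G^u}(0,e)^u=V(\tau,x')^Te,\qquad e\in\C^n .
\]
Then $V$ is the second component of a decaying solution of the adjoint of $Y'=G_+Y$. Hence $\mP_+(\zeta)^TV=0$ for $x'>0$, and $|V|+|V'|\le C\la rx'\ra^n|k|$.

Multiply $V$ by a smooth function equal to $0$ for $x'\le0$ and to $1$ for $x'\ge1$. The product solves the transposed equation on $\R$, with a source $g$ supported in $[0,1]$ and $[g]_*\le C$. Apply Lemma \ref{energy} at $t=0$ with $1/p=1-1/q$, and use Cauchy--Schwarz on $[0,1]$. This gives
\[
\Big\|\int_IV\,d\tau\Big\|_{L^p(0,\infty)}\le Cr^{\frac1q-\frac12}.
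\]
Pairing with $f(x+\cdot)$ and taking the supremum over $k$ proves \eqref{Yu}.

\emph{Step 2: matching.} The distance from $W(0)$ to $\E_+$ is $O(|Y^u(0)|)$, and similarly for $\E_-$. By Lemma \ref{evans} and \eqref{Yu}, $W(0)=a\bar W(0)+W_1$ with
\[
r\|a\|_{L^2(I)}+\|W_1\|_{L^2(I)}\le Cm .
\]
On $x\ge0$, the function $W-a\bar W_+$ solves the same equation as $W$ and has the same unstable part. Its value at $0$ is $O(m)$ in $L^2(I)$. Integrate the equation for its stable part from $0$, using \eqref{tri} and \eqref{Yu}. At the point $x$, the norm of this stable part in $L^2(I)$ is at most
\[
C\la rx\ra^n\Big(m+rx\,m+r^{1/2}\int_0^x|f|\Big)\le C\la rx\ra^{n+1}m .
\]
Since $a(\bar W_\pm-\bar W)=O(r|a|e^{-\theta|x|})$, we conclude that $[W-a\bar W]\le Cm$. For $v=\Pi w$ this yields
\begin{equation}\label{local}
[v]+[v']+r\|\la\ell,w\ra\|_{L^2(I)}\le Cm .
\end{equation}
The bound for $\la\ell,\check w\ra$ follows by Cauchy--Schwarz.

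\emph{Step 3: the global bound.} We have $\mP(\zeta)v=f-\la\ell,w\ra\mP(\zeta)\bar u'$, and $\mP(\zeta)\bar u'=O(re^{-\theta|x|})$. Let $\beta_++\beta_-=1$ be a smooth partition of unity with $\beta_\pm=0$ for $\pm x\le-1$. Multiplying the equation by $\beta_\pm B^{11}_\pm(\bar B^{11})^{-1}$ gives
\[
\mP_\pm(\zeta)(\beta_\pm v)=\beta_\pm B^{11}_\pm(\bar B^{11})^{-1}f+g_\pm,\qquad
|g_\pm|\le Ce^{-\theta|x|}\big(|v|+|v'|+r|\la\ell,w\ra|\big).
\]
By \eqref{local}, $[g_\pm]_*\le Cm$. Lemma \ref{energy}, applied to $\chi\beta_\pm v$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(ii)]
Let $k_+$ be the stable dimension of $(B^{11}_+)^{-1}A^1_+$, and $k_-$ the unstable dimension of $(B^{11}_-)^{-1}A^1_-$. The operator is Fredholm of index $k_++k_--n$ \cite{Pa}. For $\eta=0$ and small $\lambda>0$ we have $\dim\E_\pm=k_\pm+n-i_\pm$. By (S1) and (S7), the index is therefore $1$.

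Two independent elements of the kernel would give two singular values of $J$ of size $O(|\zeta|)$, by the construction used for $\bar W_\pm$. This is excluded by (S7). So the kernel has dimension one, and the operator is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(iii)]
For $d=1$, the slow block splits analytically into blocks $\lambda H+O(\lambda^2)$ with $H$ real, diagonal and definite. So we may take the coordinates in \eqref{tri} analytic near $\lambda=0$, with $G_\pm$ block diagonal.

On the domain of integration, $|\lambda|^2\le4\eps_0^2\gamma$. For small $\eps_0$, the exponentials in \eqref{tri} are then $O(e^{-c\gamma x})$. By Duhamel's formula, the slow part of $e^{-xG^u}$ differs from $e^{-x\lambda H}$ by $O(|\lambda|^2xe^{-c\gamma x})=O(|\lambda|^2t)$.

Continuity of $W$ at $0$ is a linear system for $(Y^s(0+),Y^u(0-))$. Its matrix is analytic and has determinant of modulus at least $c|\lambda|$, so its inverse has at most a simple pole at $0$. Freeze at $\lambda=0$ all analytic factors other than this pole and the slow exponentials. We obtain a finite sum
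\[
\la\ell,w\ra=\frac1\lambda\sum_j\int e^{-\lambda\sigma_j|x|}k_j(x)\cdot f(x)\,dx+O\big((1+|\lambda|t)\|f\|_{L^1}\big),
\]
with $\sigma_j\ge0$ and bounded $k_j$. The error term integrates to $O(\|f\|_{L^1})$.

It remains to bound $\int e^{\lambda t'}\chi_0(|\lambda|/r)\lambda^{-1}d\tau$ for $t'\le t$. This equals $e^{\gamma t'}\le e$ times the convolution of $e^{-\gamma t'}1_{t'>0}$ with a kernel that is bounded in $L^1$.
\end{proof}

\subsection{Intermediate and large frequencies}
Let $L^k=\Lambda^kL\Lambda^{-k}$; in this subsection and below, the superscript is an index and not a power. Under (C), let $X_j(t)$ be the fundamental matrix of \eqref{transport} along the $j$-th ray issuing from $(x,\xi)$. Put
\[
\kappa_t(x,\xi)=\sum_j\Big(\frac{|\xi_j(t)|}{|\xi|}\Big)^{2k}(X_j(t)\pi_j)^*X_j(t)\pi_j,
\]
where $\xi_j(t)$ is the frequency along that ray. The quantity $h_j^2+|\eta|^2$ is conserved on rays, and by (S3) it is comparable to $|\xi|^2$. So the ratios $|\xi_j(t)|/|\xi|$ are bounded above and below.

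The next lemma is a form of Egorov's theorem. It uses only (H) and (C). The classes $\Psi^m$ are defined in Appendix \ref{app:op}.

\begin{lemma}\label{egorov}
There are self-adjoint operators $\K_t\in\Psi^0$ with principal symbols $\kappa_t$ such that $\p_t\K_t-2\Rep(\K_tL^k)\in\Psi^{-1}$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Passing from $L$ to $L^k$ replaces $\mB_0$ by $\mB_0^k=\mB_0-ik\xi_1|\xi|^{-2}\mB_x$. Since $\pi\mB_x\pi=-ih_x\pi$, it replaces $\nu$ by $\nu^k=\nu+k(\frac d{dt}\log|\xi|)\pi$. This accounts for the scalar factor in $\kappa_t$.

Fix $j$. Let $L_j=\Op[-ih+\nu^k]$ and $J_j=\Op[\pi+\pi_{-1}]$, with $\pi_{-1}$ of degree $-1$. Modulo order $-1$, the symbol of $J_jL^k-L_jJ_j$ is
\[
\pi_{-1}(\mB+ih)+\big(\pi\mB_0^k-i\pi_{\xi_1}\mB_x+h_{\xi_1}\pi_x\big)(1-\pi).
\]
As $\mB+ih$ is invertible on $\operatorname{ran}(1-\pi)$, we can choose $\pi_{-1}$ so that this vanishes.

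Let $X$ be the fundamental matrix of \eqref{transport} with $\nu^k$ in place of $\nu$, and let $\kappa=X^*X$. The cocycle identity gives
\[
\p_t\kappa=h_{\xi_1}\kappa_x-h_x\kappa_{\xi_1}+h_{x\xi_1}\kappa+(\nu^k)^*\kappa+\kappa\nu^k .
\]
Since $L_j$ has a scalar principal part, the right side is the principal symbol of the zeroth-order operator $L_j^*\Op[\kappa]+\Op[\kappa]L_j$. Hence $\K_t=\sum_jJ_j^*\Rep(\Op[\kappa])J_j$ has the stated properties.
\end{proof}

\begin{lemma}\label{uniform}
Under (C) and (R), $|X_j(t)\pi_j|\le Ce^{-\theta t}$ for $t\ge0$, uniformly over all rays.
\end{lemma}

\begin{proof}
By homogeneity we may restrict to $h_j^2+|\eta|^2=1$. Adding the points $x=\pm\infty$ makes this set compact. The flow and the cocycle extend continuously, and the added points are stationary.

We use the semi-uniform subadditive ergodic theorem \cite{Sc,SS}. It states that, for a continuous subadditive cocycle $\varphi_t$ over a continuous map of a compact metric space, $\lim t^{-1}\max\varphi_t$ equals the maximum of $\lim t^{-1}\int\varphi_t\,d\mu$ over the ergodic probability measures $\mu$. Apply it to $\varphi_t=\log|X_j(t)\pi_j|$ and the time-one map. By the theorems of Kingman and Poincar\'e, this maximum is the growth exponent at some recurrent point.

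If that point has $x=\pm\infty$, then \eqref{transport} reads $\dot a=\pi\mB_0a$, and the exponent is negative by (D2). Otherwise it is a recurrent point of a flow in the $(x,\xi_1)$-plane, and hence stationary or periodic. The exponent is then negative by (R) and Floquet theory.
\end{proof}

\begin{prop}\label{symm}
Let $k=0$ or $k=s-1$. There is a self-adjoint $\K\in\Psi^0$ with $\K\ge c$ and
\begin{equation}\label{Kdamp}
\Rep\la\K L^kW,W\ra\le-c\|W\|^2+C\|W\|_{-1}^2 .
\end{equation}
Its principal symbol is $K(\bar u(x),x,\xi)$, where $K(u,x,\xi)$ is smooth, Hermitian and homogeneous of degree $0$, and $\Rep\big(K(u,x,\xi)\mB(u,\xi)\big)=0$ for all $u\in\mathcal U$.
\end{prop}

\begin{proof}
Under (C) and (R), take $\K=\int_0^T\K_t\,dt+C\Lambda^{-2}$. By Lemma \ref{egorov}, $2\Rep(\K L^k)$ has order zero and principal symbol $\kappa_T-\kappa_0$. By Lemma \ref{uniform}, this is at most $-c$ for large $T$. The symbol $\kappa=\int_0^T\kappa_t\,dt$ is uniformly positive, and we put
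\[
K(u,x,\xi)=\sum_j\pi_j(u,\xi)^*\kappa(x,\xi)\pi_j(u,\xi).
\]

Under (A), take $\K=\Rep\Op[\Sigma(\bar u,\xi)+\Sigma_1(\xi)]+C\Lambda^{-2}$ and $K=\Sigma$, with $\Sigma,\Sigma_1$ from Lemma \ref{comp}(ii) at $u_-$. Then $\Rep(\K L^k)$ has order zero. Its principal symbol differs from the value of $\Rep(\Sigma\mB_0+\Sigma_1\mB)$ at $u_-$ by $O(|\bar u-u_-|+|\bar u'|)=O(\delta_1)$. So it is negative for small $\delta_1$.

In both cases G\aa rding's inequality gives \eqref{Kdamp}, and also $\K\ge c$ for large $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(iv)]
By (S7), the resolvent exists and is continuous for $\gamma\ge0$, $\zeta\ne0$. So only large $\zeta$ matter. All operators commute with translations in $y$. Hence \eqref{Kdamp} with $k=0$ gives, for $\gamma\ge0$,
\[
\|V\|\le C\|(\lambda-L_\eta)V\|+C\|\Lambda^{-1}V\| .
\]
Also $|\zeta|\,\|\Lambda^{-1}V\|\le C\|V\|+\|(\lambda-L_\eta)V\|$. So the last term can be absorbed when $|\zeta|$ is large.
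\end{proof}

\section{Non-linear stability}\label{s5}

\subsection{Proof of the main result}

\begin{theo}\label{main}
Let $d\ge1$, and let $s\ge s_0+1$ be an integer. Assume (H), (S1), (S3), (S4), (S7), and either (A) or both (C) and (R). There are $\delta,C>0$ with the following property. If $E_0\le\delta$, then \eqref{eq} has a unique global solution with
\[
u-\bar u\in C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s).
\]
There is a function $\psi(t,y)$ such that $v=u(t,x+\psi,y)-\bar u(x)$ satisfies, for $t\ge0$ and $2\le p\le\infty$,
\begin{align}
\|v\|_{s+1}+\|v_t\|_s+\|\p_\parallel\psi\|_s&\le CE_0(1+t)^{-\frac d4},\label{m1}\\
\|(v,v_t)\|_{L^p}+\|\p_\parallel\psi\|_{L^p}&\le CE_0(1+t)^{-\frac d2(1-\frac1p)},\label{m2}\\
\|\psi\|_{L^p}+\|(u-\bar u,u_t)\|_{L^p}&\le CE_0(1+t)^{-\frac{d-1}2(1-\frac1p)}.\label{m3}
\end{align}
In particular \eqref{old} holds.
\end{theo}

Throughout, $u$ is a solution on an interval $[0,T]$ that satisfies
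\begin{equation}\label{small}
\|u-\bar u\|_{s+1}+\|u_t\|_s\le\mu,
\end{equation}
with $\mu$ small. The equation then gives $\|u_{tt}\|_{s-1}\le C\mu$. We begin with the damping estimate.

\begin{prop}\label{damp}
Let $Z$ solve the linearization of \eqref{eq} about $u$, and suppose that $V=(\Lambda Z,Z_t)\in C([0,T];H^{s-1})$. Then
\[
\|V(t)\|_{s-1}^2\le Ce^{-\theta t}\|V(0)\|_{s-1}^2+C\int_0^te^{-\theta(t-t')}\|V(t')\|^2\,dt' .
\]
\end{prop}

\begin{proof}
Let $k=s-1>d/2$ and $W=\Lambda^kV$, so that $W_t=L^k_uW$ for an operator $L_u^k$ of order one. Solved for $Z_{tt}$, the equation has coefficients of order $2$, $1$ and $0$ that differ from those at $\bar u$ by $O(\mu)$ in $H^{s+1}$, $H^s$ and $H^{s-1}$ respectively. By Appendix \ref{app:op},
\[
L_u^k-L^k=\Op_B[\mB(u)-\mB(\bar u)]+O(\mu),
\]
where $O(\mu)$ refers to the operator norm on $L^2$. With $\K$ and $K$ from Proposition \ref{symm}, set
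\[
\K_u=\K+\Rep\Op_B[K(u)-K(\bar u)].
\]
Then $\K_u-\K$ and $\p_t\K_u$ are $O(\mu)$. The symbolic calculus gives
\[
\K_uL_u^k-\K L^k=(\K_u-\K)L_u^k+\K(L_u^k-L^k)=\Op_B\big[K(u)\mB(u)-K(\bar u)\mB(\bar u)\big]+O(\mu).
\]
The last symbol is skew-Hermitian, and its Lipschitz seminorms are $O(\mu)$. So the real part of this operator is $O(\mu)$. For small $\mu$, \eqref{Kdamp} yields
\[
\frac d{dt}\la\K_uW,W\ra\le-c\|W\|^2+C\|W\|_{-1}^2\le-\theta\la\K_uW,W\ra+C\|V\|^2 .
\]
The differentiation is justified by Friedrichs mollifiers. Gronwall's inequality concludes the proof.
\end{proof}

We define $\psi(t,y)$ by the condition $\la\ell,v(t,\cdot,y)\ra=0$. Under \eqref{small}, the implicit function theorem determines a unique small $\psi$. It satisfies $\|\psi\|_{s+1}+\|\psi_t\|_s\le C\mu$, and $|\psi|\le C\int|u-\bar u|\,dx$ pointwise in $(t,y)$. Composition with the shift $x\mapsto x+\psi$, and with its inverse, is bounded on $H^k$ for $0\le k\le s+1$.

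Put $w=v-\psi\bar u'$, so that $v=\Pi w$ and $\psi=-\la\ell,w\ra$. The tangential derivatives $Z=\p_\parallel u$ solve the equation linearized about $u$. Let
\[
\mE=\|v\|_{s+1}+\|v_t\|_s+\|\p_\parallel\psi\|_s,\qquad\mZ=\|Z\|_s+\|Z_t\|_{s-1}.
\]

\begin{lemma}\label{compare}
Under \eqref{small} we have $\mZ(0)\le CE_0$ and, for every $\eps>0$,
\[
\mE\le C(\mZ+\|v\|),\qquad\|Z\|_1+\|Z_t\|\le\eps(\mZ+\mE)+C_\eps\|w^\sharp\| .
\]
\end{lemma}

\begin{proof}
The chain rule gives $\p_\parallel w=Z(t,x+\psi,y)+v_x\,\p_\parallel\psi$. Since $\|v\|_{s+1}\le C\mu$, it follows that
\[
\|\p_\parallel v\|_s+\|\p_\parallel\psi\|_s\le C\|\p_\parallel w\|_s\le C\|Z\|_s,\qquad\|Z\|\le C\|w^\sharp\| .
\]
Write \eqref{eq} as $\p_x(f^1(u)-B^{11}(u)u_x)+\mA(u)u_{tt}=R$. Each term of $R$ contains a factor $Z$ or $\nabla Z$. So $\|R\|_k\le C\|Z\|_{k+1}$ for $k=0$ and $k=s-1$.

After the shift, and by the profile equation, the first term becomes $-B^{11}(\bar u+v)v_{xx}+R'$ with $\|R'\|_k\le C\|v\|_{k+1}$. Therefore
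\[
\|v_{xx}\|_{s-1}\le C(\mZ+\|v\|_s),\qquad\|u_{tt}\|_k\le C(\|Z\|_{k+1}+\|v\|_{k+2}).
\]
The assertions follow by interpolation, since $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The perturbation equation.} Let $\Phi^\alpha$ be the flux $f^\alpha(u)-B^{\alpha\beta}(u)\p_\beta u$ evaluated at $(t,x+\psi,y)$. Let $\bar\Phi^\alpha$ be the same flux for $\bar u$, so that $\bar\Phi^1$ is constant. With $\psi_\alpha=\p_\alpha\psi$, equation \eqref{eq} reads $\p_\alpha\Phi^\alpha=\p_x(\psi_\alpha\Phi^\alpha)$. Taylor expansion gives
\begin{equation}\label{flux}
\Phi^\alpha-\bar\Phi^\alpha=\mF^\alpha w+\psi(\bar\Phi^\alpha)'+q^\alpha,
\end{equation}
where $q^\alpha$ is quadratic in $v$, $\p v$ and $\p_\parallel\psi$, and $\p v$ denotes all first derivatives of $v$. Hence
\[
\mP w=\p_\alpha Q^\alpha,\qquad Q^\alpha=-q^\alpha+\delta_1^\alpha\,\psi_\beta(\Phi^\beta-\bar\Phi^\beta).
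\]
Each term of $Q$ is a smooth coefficient, times one of $v$ and $\p_\parallel\psi$, times one of $v$, $\p v$ and $\bar u'\p_\parallel\psi$. Consequently
\begin{equation}\label{Q}
\|Q\|_s\le C\mE^2,\qquad\|Q\|_{X_2}\le C\big(\|v\|_{L^2_yL^\infty_x}+\|\p_\parallel\psi\|\big)\mE .
\end{equation}
The first factor in the second bound is at most $C\mE$. When $d=1$, it is also at most $C\|w^\sharp\|_{L^\infty}$.

Multiplying $w$ by $1_{t>0}$ and applying $\mP$, we obtain Duhamel's formula
\begin{equation}\label{duh}
w(t)=\mG(t)f_*-\mG^\alpha(t)\big(\bar B^{\alpha0}w(0)\big)+\int_0^t\mG^\alpha(t-t')Q^\alpha(t')\,dt' .
\end{equation}
Here $f_*=(\mF^0w-Q^0)|_{t=0}$, which by \eqref{flux} equals $(\Phi^0-\bar\Phi^0-\psi(\bar\Phi^0)')|_{t=0}$. Since $\|\psi(0)\|_{L^1}\le CE_0$ and $W^{1,1}\subset X_2$, we have
\[
\|f_*\|_{L^1\cap H^s}+\|w(0)\|_{X_2\cap H^{s+1}}\le CE_0 .
\]
The formula for $w_t$ is obtained by differentiating \eqref{duh}. It contains the extra term $\mA(\bar u)^{-1}Q^0(t)$.

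\emph{The iteration.} Define
\[
\mN(t)=\sup_{t'\le t}\Big\{(1+t')^{\frac d4}(\mE+\mZ)+\sum_{p=2,\infty}\big((1+t')^{a_p}\|w^\sharp\|_{L^p}+(1+t')^{b_p}\|w\|_{L^p}\big)\Big\}.
\]
With $\sigma=\max(d/2,3/4)$, estimate \eqref{Q} gives
\[
\|Q(t)\|_s\le C\mN^2(1+t)^{-d/2},\qquad\|Q(t)\|_{X_2}\le C\mN^2(1+t)^{-\sigma}.
\]
Splitting the integral at $t/2$ shows that
\[
\int_0^t(1+t-t')^{-a-\frac14}(1+t')^{-\sigma}dt'\le C(1+t)^{-a},\qquad0\le a\le d/2 .
\]
By Proposition \ref{lin} and \eqref{duh}, the sum over $p$ in $\mN$ is therefore at most $C(E_0+\mN^2)$. Next, Proposition \ref{damp} and Lemma \ref{compare} give
\[
(1+t)^{d/4}(\mE+\mZ)\le CE_0+C\eps\mN+C_\eps\sup_{t'\le t}(1+t')^{d/4}\|w^\sharp(t')\| .
\]
Choosing $\eps$ small, we arrive at $\mN\le C(E_0+\mN^2)$.

Since $\mN$ is continuous and $\mN(0)\le CE_0$, it follows that $\mN\le CE_0$ for small $E_0$, as long as \eqref{small} holds. The left side of \eqref{small} is at most $C(\mE+\|\psi\|)\le CE_0(1+t)^{-(d-1)/4}$. For small $E_0$ this is less than $\mu/2$. So the solution is global, and \eqref{old} holds. The bound on $\mN$ gives \eqref{m1}, and it gives \eqref{m2} and \eqref{m3} for $p=2,\infty$. The remaining $p$ follow by interpolation.
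\end{proof}

\subsection{Cases without (R)}

\begin{theo}\label{equiv}
Let $d\ge2$ and $s\ge s_0+1$. Assume (H), (S1), (S3), (S4), (S7) and (C). Then the following are equivalent:
\begin{enumerate}
\item[(a)] condition (R);
\item[(b)] the resolvent bound of Proposition \ref{res}(iv);
\item[(c)] the nonlinear damping estimate of Proposition \ref{damp};
\item[(d)] global existence, with the estimate \eqref{old}, for all data with $E_0$ small.
\end{enumerate}
\end{theo}

\begin{proof}
We have shown that (a) implies the other statements. Conversely, each of (b), (c), (d) implies the following. For some $k\ge1$, some function $o(1)$ tending to $0$ as $t\to\infty$, and all smooth compactly supported data $V=(\Lambda w_0,w_1)$,
\begin{equation}\label{ess}
\|e^{tL}V\|_k\le o(1)\|V\|_k+C_t\big(\|V\|_{k-1}+\|w_0\|_{W^{1,1}}+\|w_1\|_{L^1}\big).
\end{equation}
For (b), use \eqref{S2}, whose proof needs only (b). By (S3), $S_1(t)$ maps $H^{k-1}$ to $H^k$. For (c), take $u=\bar u$. For (d), use the data $(\bar u+\eps w_0,\eps w_1)$ and let $\eps\to0$; then $(u-\bar u)/\eps$ converges weakly to the linearized solution.

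Take $|\xi|=1$, $e=(e_1,e_2)\in\C^{2n}$, $\varphi\in C_c^\infty$, and the wave packet
\[
(w_0,w_1)=\varphi\,e^{i(x,y)\cdot\xi/\eps}(\eps^{k+1}e_1,\eps^ke_2).
\]
Let $W=\Lambda^kV$. As $\eps\to0$, the bracket in \eqref{ess} tends to $0$, and so does $\|W\|_{-1/2}$. By Lemma \ref{egorov}, the derivative of $\la\K_{t-t'}e^{t'L^k}W,e^{t'L^k}W\ra$ in $t'$ is $O(\|W\|_{-1/2}^2)$ on $[0,t]$. Hence
\begin{equation}\label{packet}
\lim_{\eps\to0}\la\K_0e^{tL^k}W,e^{tL^k}W\ra=\int|\varphi|^2\la\kappa_t(x,\xi)e,e\ra\,dx\,dy .
\end{equation}
As $\varphi$ and $e$ are arbitrary, \eqref{ess} gives $\sup|\kappa_t|\to0$ as $t\to\infty$. This implies (R).
\end{proof}

The conditions of Theorem \ref{equiv} do not follow from spectral stability.

\begin{theo}\label{counter}
There is a system \eqref{eq} with $d=2$ and $n=3$, and a shock profile $\bar u$, with the following properties. Condition (C) holds, and so do all hypotheses of \cite[Theorem 5.1]{SZ} other than smallness of the amplitude. Every constant state $\bar u(x)$ is stable. Nevertheless, for each integer $s\ge3$ there are global solutions with $E_0$ arbitrarily small and
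\[
\limsup_{t\to\infty}e^{-t/21}\|(u-\bar u,u_t)(t)\|_{H^{s+1}\times H^s}=\infty .
\]
\end{theo}

The proof is given in Appendix \ref{app:ex}.

\subsection{Optimality of the rates}

\begin{prop}\label{opt}
(i) Under the hypotheses of Theorem \ref{main}, the bound for $\|v\|$ in \eqref{m1} cannot be replaced by $E_0\,o(t^{-d/4})$, for any choice of $\psi$ that satisfies \eqref{m3}.

(ii) There is a system with $d=2$, satisfying the hypotheses of Theorem \ref{main}, for which the bounds for $\|\psi\|$ and $\|u-\bar u\|$ cannot be replaced by $E_0\,o(t^{-1/4})$.
\end{prop}

\begin{proof}
(i) Take $\phi_0=\bar u$ and $\phi_1=\eps f(x-x_0,y)$, where $f\in C_c^\infty$ and $\int f\ne0$. Fix $t$. Let $\eps\to0$ and then $x_0\to\infty$. The shift changes $\bar u$ only by $O(\eps e^{-\theta|x|})$. So a translate of $v/\eps$ converges weakly to the solution of the linearized equation at $u_+$.

By Lemma \ref{comp}, the Fourier transform of this solution, for small $\xi$, is $e^{tM(\xi)}e(\xi)+O(e^{-ct})$. Here $e$ is smooth and $e(0)=(A^0_+)^{-1}\mA_+\int f\ne0$. Since $\Rep(\mS M)\ge-C|\xi|^2$, its modulus is at least $c$ for $|\xi|\le t^{-1/2}$ and large $t$. Its $L^2$ norm is therefore at least $ct^{-d/4}$.

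Part (ii) is proved in Appendix \ref{app:ex}.
\end{proof}

\appendix

\section{Pseudo- and para-differential operators}\label{app:op}

The following standard facts can be found in \cite{M08,T}. Homogeneous symbols are tacitly cut off near $\xi=0$.

We write $\Psi^m$ for the classical operators $\Op[a]$ of order $m$ whose symbols do not depend on $y$ and satisfy the symbol estimates uniformly in $x$. Up to terms two orders lower, the product $\Op[a]\Op[b]$ has the symbol $ab-ia_{\xi_1}b_x$, and the adjoint $\Op[a]^*$ has the symbol $a^*-ia^*_{x\xi_1}$. If a self-adjoint $\K\in\Psi^0$ has principal symbol at least $2c>0$, then G\aa rding's inequality gives $\la\K W,W\ra\ge c\|W\|^2-C\|W\|_{-1}^2$.

Now let $a,b$ be symbols of orders $m,m'$ that are smooth in $\xi$ and Lipschitz in $(x,y)$. Let $\Op_B$ denote Bony's quantization.
\begin{itemize}
\item $\Op_B[a]$ has order $m$, with norms controlled by the $L^\infty$ seminorms of $a$.
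\item $\Op_B[a]\Op_B[b]-\Op_B[ab]$ has order $m+m'-1$, with norms controlled by the product of the Lipschitz seminorms of $a$ and $b$.
\item $\Op_B[a]^*-\Op_B[a^*]$ has order $m-1$, with norms controlled by the Lipschitz seminorms of $a$.
\item If $a$ is smooth, then $\Op_B[a]-\Op[a]$ has order $m-1$.
\item For a function $g$ and $k>d/2$, $\|(g-\Op_B[g])\nabla V\|_k\le C\|g\|_{k+1}\|V\|_k$.
\end{itemize}

\section{Examples}\label{app:ex}

\subsection{Proof of Theorem \ref{counter}}
With $\varkappa=41/10$, consider
\begin{equation}\label{ex}
\begin{aligned}
\tfrac14\p_t^2u_1+4\p_tu_1+\p_x(u_1^2)+\p_yu_2&=\Delta u_1,\\
\tfrac14\p_t^2u_2+4\p_tu_2+4\p_xu_2+\p_yu_1&=\Delta u_2,\\
\p_t^2u_3+4\p_tu_3+3\p_xu_3&=\p_x^2u_3+\p_y\big((2-u_1^2)\p_yu_3\big)\\
&\quad+\varkappa\big(\p_t(u_1\p_xu_3)-\p_x(u_1\p_tu_3)\big).
\end{aligned}
\end{equation}
For $|u_1|\ge5/4$, modify $2-u_1^2$ so that it stays in $[1/4,2]$. The profile is $\bar u=(-\tanh x,0,0)$.

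\emph{Structure.} We have $C(\xi)=0$ and $A^0=4I$. The matrix $A(\xi)$ is symmetric, and $\mA$ and $B(\xi)$ are diagonal and positive. The $h_j$ are $\pm2|\xi|$, each double, and $\pm(\xi_1^2+(2-u_1^2)\eta^2)^{1/2}$. So (H), (C) and (S3) hold. Since $A^1_\pm=\operatorname{diag}(\mp2,4,3)$, so does (S1).

At $u_\pm$, the eigenvalue $3\xi_1$ of $A(\xi)$ lies strictly between the other two. This gives (S2) and (S6) of \cite{SZ}, and their (S5) is automatic for $d=2$.

At any state on the profile, an orthogonal change of basis reduces $P$ to three scalar symbols $\eps\lambda^2+4\lambda+ia+b$. Here $(\eps,b)=(1/4,|\xi|^2)$ with $a^2\le17|\xi|^2$, or else $\eps=1$, $a=3\xi_1$ and $b\ge|\xi|^2$. In each case the strict subcharacteristic inequality $\eps a^2<16b$ holds. This gives (D0)--(D3), with $S=I$ and $\Sigma=\operatorname{diag}(B(\xi)/|\xi|^2,\mA)$. In particular $M_c$ is a domain of consistent splitting for small $c$; see \cite[Section 2.4]{SZ}.

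The linearization decouples into an operator $\mP_{12}$ for $(w_1,w_2)$ and a scalar equation for $w_3$. So the Evans function is a product of two factors.

\emph{The first factor.} Put $\Gamma=\lambda^2/4+4\lambda+\eta^2$, $\bar A^1=\operatorname{diag}(-2\tanh x,4)$ and $A^2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. An eigenfunction solves $(\Gamma+i\eta A^2)w+(\bar A^1w)'=w''$. For $\zeta\in M_c$ the matrix $\Gamma+i\eta A^2$ is invertible, so $\int w\,dx=0$. Then $U=\int_{-\infty}^xw$ decays and solves
\[
(\Gamma+i\eta A^2)U+\bar A^1U'=U'' .
\]
Normalize $\|U\|=1$, and set $X=\|U'\|^2+\eta^2>0$. Pair the equation with $U$ and use $(\bar A^1)'\le0$. The real and imaginary parts give
\[
X\le\tau^2/4-4\gamma,\qquad\tau^2(4+\gamma/2)^2\le17X .
\]
For $\gamma\ge-1$, this yields $\tau^2\le2X$ and $\gamma\le-X/8\le-(\tau^2+\eta^2)/24$. So there is no eigenvalue in $M_c$ when $c<1/24$.

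Near $\zeta=0$ we use the Zumbrun--Serre expansion \cite{ZS}, which is immediate here. The space $\E_-$ consists of fast modes and equals $\C^2\times\{0\}$ at $\zeta=0$. The space $\E_+$ is spanned by $\bar W_+(0)$ and one slow mode, with flux $A^1_+e+o(1)$. The flux component of $(\bar W_+-\bar W_-)(0)$ is $(4\lambda+i\eta A^2)(u_+-u_-)+O(|\zeta|^2)$. Thus $D/|\zeta|$ is, up to $o(1)$, comparable to the modulus of
\[
\det\big((4\lambda,i\eta)^T,A^1_+e\big)\qquad\text{on }|\zeta|=1,\ \gamma\ge0 .
\]
Here $e$ is the stable eigenvector of $-(A^1_+)^{-1}(4\lambda+i\eta A^2)$, extended by continuity to $\gamma=0$. Let $\omega=(144\lambda^2+8\eta^2)^{1/2}$, with $\Rep\omega>0$ for $\gamma>0$. The stable eigenvalue is $(4\lambda-\omega)/8$, and $e=(i\eta,-(12\lambda+\omega)/4)$. The determinant equals
\[
-\tfrac14(12\lambda+\omega)(4\lambda+\omega).
\]
It does not vanish, because $\lambda$ and $\omega$ lie in the same closed quadrant and are not both zero. So the first factor satisfies (S7).

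\emph{The second factor.} At $u_1=\bar u_1$, the third equation is
\begin{equation}\label{third}
w_{tt}+(4-\varkappa\sech^2x)w_t+3w_x=w_{xx}+(1+\sech^2x)w_{yy}.
\end{equation}
With $w=e^{3x/2}z$, its eigenvalue problem becomes the P\"oschl--Teller equation
\[
z''=k^2z-\sigma(\sigma+1)\sech^2x\;z,\qquad k^2=\lambda^2+4\lambda+\eta^2+\tfrac94,\quad\sigma(\sigma+1)=\varkappa\lambda-\eta^2 .
\]
By consistent splitting, $k_1=\Rep k\ge3/2$ on $M_c\cup\{0\}$. The solution that decays at $+\infty$ is
\[
(\sech x)^k\,{}_2F_1\big(k-\sigma,k+\sigma+1;k+1;\tfrac12(1-\tanh x)\big).
\]
By Gauss's connection formula, it decays at $-\infty$ exactly when
\begin{equation}\label{PT}
(k+j)(k+j+1)=\varkappa\lambda-\eta^2\quad\text{for some integer }j\ge0 .
\end{equation}
We show that this is impossible for $\gamma\ge-1/10$. Let $k_2=\operatorname{Im}k$.

If $\tau=0$, then $k$ is real, and \eqref{PT} gives $k^2\le\varkappa\gamma$. Hence $\gamma^2-\gamma/10+9/4\le0$, which is false.

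If $\tau\ne0$, the imaginary parts give $k_2(2k_1+2j+1)=\varkappa\tau$ and $2k_1k_2=(2\gamma+4)\tau$. So $k_2/\tau>0$ and $(2j+1)k_2=(1/10-2\gamma)\tau$. Hence $\gamma<1/20$ and $|k_2|\le3|\tau|/10$. The real part of \eqref{PT} gives $k_2^2\ge\eta^2+3$. The real part of $k^2$ then gives $\tau^2\le k_2^2+\eta^2+1\le2k_2^2<\tau^2$, a contradiction.

So the second factor has no zero on $M_c$. It is analytic and nonzero at $\zeta=0$. Thus \eqref{ex} satisfies the Evans condition in the form required in \cite{SZ}.

\emph{Instability.} For every real solution $w$ of \eqref{third}, the function $(\bar u_1,0,w)$ is an exact solution of \eqref{ex}. Equation \eqref{third} has the stationary ray $x=0$, $\xi=(0,1)$. On it, \eqref{transport} reads
\[
\dot a=\tfrac12(\varkappa-4)a=a/20 .
\]
Apply \eqref{packet} to \eqref{third}, with $\varphi$ concentrated near the origin. It shows that the solution operator, restricted to $H^{s+1}\times H^s$ data supported in the unit ball, has norm at least $ce^{t/20}$. The uniform boundedness principle provides such data for which $e^{-t/21}\|(w,w_t)(t)\|_{H^{s+1}\times H^s}$ is unbounded. Multiplying them by a small constant completes the proof. \qed

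\subsection{Proof of Proposition \ref{opt}(ii)}
Replace the third equation of \eqref{ex} by $\p_\alpha J^\alpha=0$, where
\[
J=(\p_tu_3+4u_3,\ 3u_3-\p_xu_3,\ -\p_yu_3),
\]
and add $\p_\alpha(u_1J^\alpha)$ to the left side of the first equation. The added term multiplies the second-order coefficients, and the symbols at the states $\bar u(x)$, by an invertible matrix. So (H), (C), (S1), (S3) and (S4) hold as before.

The linearized system is triangular. The component $w_3$ solves a constant-coefficient equation, and
\[
\mP_{12}(w_1,w_2)=-(3w_3-\p_xw_3)\bar u' .
\]
The coupling is exponentially localized. So $D$ is comparable, for small $\zeta$, to the product of the two diagonal factors, and (S7) holds.

The trapped rays are the stationary ones with $\xi_1=0$. The coupling links different eigenvalues of $\mB$, so it drops out of \eqref{transport}. Hence (R) follows from (D2) at the states $\bar u(x)$, and Theorem \ref{main} applies.

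By linearization, it suffices to treat $\psi=-\la\ell,w\ra$ for the linear problem, with $\ell$ parallel to the first coordinate axis. For large $T$, take zero data except for $\p_tw_3(0)=f(x+\frac34T,y)$, where $f\in C_c^\infty$ and $\int f=1$.

Consider $\lambda=i\tau$, with $T^{1/2}(\tau,\eta)$ in a small fixed disc around $(1,0)$. To the right of the support of the data, $\hat w_3$ is a multiple of $e^{\mu x}$, where
\[
\mu=\tfrac32-\big(\lambda^2+4\lambda+\eta^2+\tfrac94\big)^{1/2}=-\tfrac43\lambda+O(|\zeta|^2).
\]
Hence
\[
(3\hat w_3-\hat w_3')\bar u'=g\bar u'+O(|\zeta|e^{-|x|}),\qquad g=(1+O(|\zeta|))e^{3\mu T/4},
\]
and $|g|$ is comparable to $1$. Also $\mP_{12}(\zeta)\bar u'=4\lambda\bar u'+O((|\eta|+|\zeta|^2)e^{-|x|})$. By \eqref{tri} and Lemma \ref{evans}, $\la\ell,\mP_{12}(\zeta)^{-1}F\ra=O(|\zeta|^{-1})$ whenever $F=O(e^{-|x|})$. Therefore
\[
\hat\psi=\frac g{4\lambda}\big(1+O(|\eta|/|\tau|+|\zeta|)\big).
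\]
The function $e^{\lambda T}g$ converges, as $T\to\infty$, to a nonvanishing continuous function of $T^{1/2}(\tau,\eta)$. So if the disc is small and $T$ is large, $T^{-1/2}e^{\lambda T}\hat\psi$ stays close to a nonzero constant.

Let $\varphi\ne0$ be a Schwartz function whose Fourier transform is nonnegative and supported in the disc. Parseval's formula and Cauchy--Schwarz give
\[
cT^{1/2}\le\Big|\iint\psi(t,y)\,\overline{\varphi}\Big(\frac{t-T}{\sqrt T},\frac y{\sqrt T}\Big)\,dt\,dy\Big|\le CT^{3/4}\sup_{t\ge T/2}\|\psi(t)\|+C .
\]
Thus $\sup_{t\ge T/2}\|\psi(t)\|\ge cT^{-1/4}$, while the norm of the data does not depend on $T$. Since $\|\psi\|\le C\|w\|$, the same lower bound holds for $\|w\|$. \qed

\begin{thebibliography}{99}
\bibitem{Ba} J. B\"arlin, \emph{Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension}, arXiv:2604.27877.
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi, J. Noronha, \emph{Causality and existence of solutions of relativistic viscous fluid dynamics with gravity}, Phys. Rev. D 98 (2018).
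\bibitem{FS} H. Freist\"uhler, M. Sroczinski, \emph{A class of uniformly dissipative symmetric hyperbolic-hyperbolic systems}, J. Differential Equations 288 (2021).
\bibitem{FT} H. Freist\"uhler, B. Temple, \emph{Causal dissipation and shock profiles in the relativistic fluid dynamics of pure radiation}, Proc. R. Soc. A 470 (2014).
\bibitem{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams, K. Zumbrun, \emph{Multidimensional viscous shocks I: degenerate symmetrizers and long time stability}, J. Amer. Math. Soc. 18 (2005).
\bibitem{HoZ} D. Hoff, K. Zumbrun, \emph{Asymptotic behavior of multidimensional scalar viscous shock fronts}, Indiana Univ. Math. J. 49 (2000).
\bibitem{HX} F. Huang, L. Xu, \emph{Nonlinear stability of planar shock waves for the Navier--Stokes--Fourier equations in $\R^3$}, arXiv:2611.11383.
\bibitem{Kl} G. Klein, \emph{Best exponential decay rate of energy for the vectorial damped wave equation}, arXiv:1707.07893.
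\bibitem{KK} G. Kreiss, H.-O. Kreiss, \emph{Stability of systems of viscous conservation laws}, Comm. Pure Appl. Math. 51 (1998).
\bibitem{KwZ} B. Kwon, K. Zumbrun, \emph{Asymptotic behavior of multidimensional scalar relaxation shocks}, arXiv:0809.4084.
\bibitem{Le} G. Lebeau, \emph{\'Equation des ondes amorties}, Math. Phys. Stud. 19 (1996), 73--109.
\bibitem{MaZ} C. Mascia, K. Zumbrun, \emph{Stability of large-amplitude shock profiles of general relaxation systems}, SIAM J. Math. Anal. 37 (2005).
\bibitem{M08} G. M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, Pisa, 2008.
\bibitem{M17} G. M\'etivier, \emph{On the $L^2$ well posedness of hyperbolic initial boundary value problems}, Ann. Inst. Fourier 67 (2017).
\bibitem{MZ} G. M\'etivier, K. Zumbrun, \emph{Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005).
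\bibitem{N} T. Nguyen, \emph{Stability of multi-dimensional viscous shocks for symmetric systems with variable multiplicities}, Duke Math. J. 150 (2009).
\bibitem{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations 55 (1984).
\bibitem{Pr} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984).
\bibitem{Ra} J. Rauch, \emph{$L_2$ is a continuable initial condition for Kreiss' mixed problems}, Comm. Pure Appl. Math. 25 (1972).
\bibitem{Re} M. Renardy, \emph{On the linear stability of hyperbolic PDEs and viscoelastic flows}, Z. Angew. Math. Phys. 45 (1994).
\bibitem{Sc} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).
\bibitem{SK} Y. Shizuta, S. Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. 14 (1985).
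\bibitem{S} M. Sroczinski, \emph{Global existence and decay of small solutions for quasi-linear second-order uniformly dissipative hyperbolic-hyperbolic systems}, J. Differential Equations 383 (2024).
\bibitem{SZ} M. Sroczinski, K. Zumbrun, \emph{Non-linear stability of shock profiles in dissipative hyperbolic-hyperbolic systems}, arXiv:2510.09287.
\bibitem{SS} R. Sturman, J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000).
\bibitem{T} M. E. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{Z07} K. Zumbrun, \emph{Planar stability criteria for viscous shock waves of systems with real viscosity}, Lecture Notes in Math. 1911, Springer, 2007, 229--326.
\bibitem{Z24} K. Zumbrun, \emph{Pseudodifferential damping estimates and stability of relaxation shocks}, arXiv:2407.14484.
\bibitem{ZS} K. Zumbrun, D. Serre, \emph{Viscous and inviscid stability of multidimensional planar shock fronts}, Indiana Univ. Math. J. 48 (1999).
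\end{thebibliography}

\end{document}
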